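# On the $L^1$ Hardy inequality for the fractional gradient

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the $L^1$ Hardy inequality of Shieh and Spector for the Riesz fractional gradient. It consists of the fundamental theorem of calculus on lines, followed by an average over directions. It needs neither the composition formula for Riesz potentials nor an integration by parts, and it gives the best constant in every dimension. The same argument shows that $D^su\in L^1$ does not imply $D^s|u|\in L^1$.

## 1 Introduction

In [4, 5], Shieh and Spector developed a variational theory for the Riesz fractional gradient. For $s\in(0,1)$ this is the distribution

$$D^su:=DI_{1-s}u,\qquad I_{1-s}u(x):=\frac1{\gamma(1-s)}\int_{\mathbb R^d}\frac{u(y)}{|x-y|^{d-1+s}}\,dy,\tag{1}$$

where the constant $\gamma(1-s)$ is recalled in Section 2. For smooth, compactly supported $u$ it agrees with the singular integral in [5], up to a sign convention that plays no role here.

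The potential $I_{1-s}|u|$ is locally integrable if

$$\int_{\mathbb R^d}\frac{|u(y)|}{(1+|y|)^{d-1+s}}\,dy<+\infty,\tag{2}$$

and is identically infinite otherwise. Thus (2) is understood whenever we write $D^su$ or $D^s|u|$. We assume no other decay and no smoothness.

### 1.1 An $L^1$ Hardy Inequality

The purpose of this paper is to give a simpler proof of the leading result of [5], its Theorem 1.2. We prove it in the following form.

**Theorem 1.1.** *Let $d\ge1$ and $s\in(0,1)$. If $D^s|u|\in L^1(\mathbb R^d;\mathbb R^d)$, then*

$$C_{d,s}\int_{\mathbb R^d}\frac{|u|}{|x|^s}\,dx\le\int_{\mathbb R^d}\big|D^s|u|\big|\,dx,\qquad C_{d,s}:=\frac{2^s\,\Gamma(\frac s2)\,\Gamma(\frac{d+1}2)}{\sqrt\pi\,\Gamma(\frac{d-s}2)}.\tag{3}$$

*Equality holds for every radial, non-increasing $u\in C_c^\infty(\mathbb R^d)$.*

**Remark 1.2.** The constant printed in [5] is

$$\frac{(d-1)\Gamma(\frac s2)\Gamma(\frac{d-1}2)}{\pi^{(2-s)/2}\,2^{1-s}\,\Gamma(\frac{d-s}2)}=\pi^{-(1-s)/2}\,C_{d,s}<C_{d,s},$$

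so (3) contains the inequality stated there. The difference appears to be a misprint, since the computation in [5] also leads to $C_{d,s}$.

The definition (1) is the one used in that computation, and in the account of the theorem in [1, Section 1.2]. Condition (2) excludes non-zero constants, as one must, and it holds whenever the left side of (3) is finite.

The proof goes through a directional inequality.

**Theorem 1.3.** *Under the hypotheses of Theorem 1.1, for every unit vector $\theta$ and every $\tau\in\mathbb R$,*

$$C_{1,s}\int_{\mathbb R^d}\frac{|u|}{|x\cdot\theta-\tau|^s}\,dx\le\int_{\mathbb R^d}\big|\theta\cdot D^s|u|\big|\,dx.\tag{4}$$

When $v=I_{1-s}|u|$ is smooth and vanishes at infinity, the whole proof of (4) is the line

$$C_{1,s}\int_{\mathbb R^d}\frac{|u|}{|x\cdot\theta-\tau|^s}\,dx=2\int_{\{x\cdot\theta=\tau\}}v\,d\mathcal H^{d-1}\le\int_{\mathbb R^d}|\theta\cdot Dv|\,dx.$$

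The equality is Tonelli's theorem and scaling. The inequality says that a function on a line which vanishes at both ends is at most half its total variation. Averaging in $\theta$ gives (3). For general $u$ we only have to check that the bound on lines holds almost everywhere.

Let us compare this with the earlier proofs known to us.

The argument of Shieh and Spector [5, Section 3] is a short computation resting on two facts. One is the composition formula $I_{d-s}=I_{1-s}*I_{d-1}$, which is usually obtained from the Fourier transform of the Riesz kernels. The other is an integration by parts over $\mathbb R^d$ against the field $x/|x|$, in which the contribution from infinity is not discussed. Our proof uses neither fact, and it includes the treatment of infinity.

Spector [7, Theorem 1.4] proved a Hardy inequality with $D^su$ on the right, for $d\ge2$ and with an unspecified constant. He deduced it from an optimal Lorentz space embedding, which is a deeper result.

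Comi and Stefani [1] gave two further routes. One passes through the Meyers–Ziemer trace inequality. The other is the closest to ours. They prove a Gauss–Green formula on half-spaces, and deduce a Hardy inequality with the weight in (4) for non-negative functions in $L^p$, $p<d/(d-s)$. They then average over directions [1, Theorem 1.6, Corollaries 1.9 and 1.10]. That proof uses a non-local Leibniz rule with cut-off functions in Besov spaces.

The use of the hyperplane weight in this problem is therefore due to Comi and Stefani. Averaging one-dimensional Hardy inequalities goes back to Davies [2], and was applied to fractional energies by Loss and Sloane [3]. Our contribution is to obtain (4) directly from the classical trace estimate on a hyperplane, with no fractional calculus, and to note that keeping only the component $\theta\cdot D^s|u|$ makes the average sharp.

### 1.2 The Fractional Gradient of the Modulus

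Open Problem 1.3 of [5] asks whether $\|D^s|u|\|_{L^1}\le C\|D^su\|_{L^1}$. Comi and Stefani [1, Theorem 1.1] showed that this fails for $d=1$, and left the case $d\ge2$ open. Theorem 1.3 gives a negative answer in every dimension.

**Corollary 1.4.** *For every $d\ge1$ and $s\in(0,1)$ there is $u\in L^1(\mathbb R^d)$ such that $D^su\in L^1(\mathbb R^d;\mathbb R^d)$, while $D^s|u|$ is not even a finite measure.*

The example is modeled on the one with which Spector [6] disproved a trace inequality for $D^s$. The half-space inequality of [1] could be used in place of (4) to verify it.

The paper is organized as follows. Section 2 records three elementary facts about integrals. Section 3 proves Theorems 1.3 and 1.1, and Section 4 proves Corollary 1.4.

## 2 Preliminaries

We write $B$ for the unit ball, $S$ for the unit sphere with surface measure $d\theta$, and $\mathcal H^{d-1}$ for Lebesgue measure on a hyperplane. When $d=1$, both measures are counting measures. The kernel in (1) is

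$$k(z):=\frac{|z|^{1-s-d}}{\gamma(1-s)},\qquad\gamma(1-s)=\frac{\pi^{d/2}\,2^{1-s}\,\Gamma(\frac{1-s}2)}{\Gamma(\frac{d-1+s}2)}.$$

**Spheres.** For $p>-1$, integrating $|z_1|^pe^{-|z|^2}$ in Cartesian and in polar coordinates gives

$$\int_S|x\cdot\theta|^p\,d\theta=m(p)\,|x|^p,\qquad m(p):=\frac{2\pi^{(d-1)/2}\,\Gamma(\frac{p+1}2)}{\Gamma(\frac{d+p}2)}.\tag{5}$$

In particular,

$$C_{1,s}=\frac{m(s-1)}{\gamma(1-s)},\qquad C_{d,s}=C_{1,s}\,\frac{m(-s)}{m(1)}.\tag{6}$$

**Hyperplanes.** For $\theta\in S$ and $t\ne0$,

$$2\int_{\{z\cdot\theta=t\}}k\,d\mathcal H^{d-1}=\frac{C_{1,s}}{|t|^s}.\tag{7}$$

Indeed, by scaling the left side equals $c|t|^{-s}$ for some $c$. To find $c$, integrate $k$ over the slab $\{|z\cdot\theta|<1\}$, first by slices and then in polar coordinates:

$$\frac c{1-s}=\frac1{\gamma(1-s)}\int_S\int_0^{1/|\omega\cdot\theta|}r^{-s}\,dr\,d\omega=\frac{m(s-1)}{(1-s)\,\gamma(1-s)}.$$

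**Balls.** There is $C=C(d,s)$ such that for all $R>0$ and $z\in\mathbb R^d$,

$$\int_Bk(z+Rh)\,dh\le\frac C{(R+|z|)^{d-1+s}}.\tag{8}$$

If $|z|\ge2R$, this follows from $|z+Rh|\ge(R+|z|)/3$. If $|z|<2R$, the left side is at most $R^{-d}\int_{3RB}k$, which is a constant multiple of $R^{1-s-d}$.

With $R=1$, the bound (8) also confirms that (2) makes $I_{1-s}|u|$ locally integrable.

## 3 Hardy's Inequality

*Proof of Theorem 1.3.* Let $v:=k*|u|\ge0$, so that $v\in W^{1,1}_{loc}(\mathbb R^d)$ and $Dv=D^s|u|$. Set

$$V(x,\theta):=\int_{\mathbb R}|\theta\cdot Dv(x+t\theta)|\,dt.$$

By the fundamental theorem of calculus, for almost every $(x,h)$ and every $j\in\mathbb N$,

$$2v(x)-V\big(x,\tfrac h{|h|}\big)\le v(x+jh)+v(x-jh).$$

Take positive parts and integrate over $h\in B$. By (8), for almost every $x$,

$$\int_B\Big(2v(x)-V\big(x,\tfrac h{|h|}\big)\Big)^+dh\le2C\int_{\mathbb R^d}\frac{|u(y)|}{(j+|x-y|)^{d-1+s}}\,dy.$$

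The right side tends to zero as $j\to\infty$, by (2) and dominated convergence. Hence

$$2v(x)\le V(x,\theta)\quad\text{for almost every }(x,\theta)\in\mathbb R^d\times S.\tag{9}$$

For almost every $(\theta,\tau)$ we may therefore integrate (9) over $H=\{x\cdot\theta=\tau\}$. By (7) and Tonelli's theorem,

$$C_{1,s}\int_{\mathbb R^d}\frac{|u(y)|}{|y\cdot\theta-\tau|^s}\,dy=2\int_Hv\,d\mathcal H^{d-1}\le\int_HV(\cdot,\theta)\,d\mathcal H^{d-1}=\int_{\mathbb R^d}|\theta\cdot Dv|\,dx.\tag{10}$$

The first member is lower semicontinuous in $(\theta,\tau)$ by Fatou's lemma, and the last is continuous because $Dv\in L^1$. Thus (4) holds for every $(\theta,\tau)$. $\square$

*Proof of Theorem 1.1.* Take $\tau=0$ in (4) and integrate over $\theta\in S$. By (5),

$$C_{1,s}\,m(-s)\int_{\mathbb R^d}\frac{|u|}{|x|^s}\,dx\le m(1)\int_{\mathbb R^d}\big|D^s|u|\big|\,dx.$$

In view of (6), this is (3).

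Now let $u\in C_c^\infty(\mathbb R^d)$ be radial and non-increasing. Then $v=k*u$ is smooth and vanishes at infinity. It is also radial and non-increasing, as a convolution of two such functions. For $x\perp\theta$, the function $t\mapsto v(x+t\theta)$ therefore rises from $0$ to $v(x)$ and falls back to $0$, so $2v(x)=V(x,\theta)$. Thus (10) is an equality for $\tau=0$ and every $\theta$, and so is (3). $\square$

## 4 The Fractional Gradient of the Modulus

We use one classical fact, which was not needed above (see [8, Chapter V, §1]). For a suitable $c=c(d,s)>0$, the fractional Laplacian

$$Lw(x):=c\int_{\mathbb R^d}\frac{w(x)-w(y)}{|x-y|^{d+1-s}}\,dy$$

satisfies $I_{1-s}Lw=w$ for all $w\in C_c^\infty(\mathbb R^d)$.

This identity extends by density to $w\in W^{1,1}(\mathbb R^d)$. Indeed, the estimate

$$\|w(\cdot+h)-w\|_{L^1}\le\min\{2\|w\|_{L^1},\,|h|\,\|Dw\|_{L^1}\}$$

shows that $L:W^{1,1}\to L^1$ is bounded, and $I_{1-s}:L^1\to L^1_{loc}$ is continuous by (8).

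*Proof of Corollary 1.4.* Choose a non-negative $\eta\in C_c^\infty(\frac12B)$ equal to one near the origin. Define

$$w(x):=\frac{\eta(x)}{\log(1/x_1)}\quad\text{if }0<x_1<\tfrac12,\qquad w(x):=0\quad\text{otherwise}.$$

The function $1/\log(1/t)$ is increasing on $(0,\frac12)$ and tends to zero as $t\to0$, so $w\in W^{1,1}(\mathbb R^d)$. Hence $u:=Lw$ belongs to $L^1$, and $D^su=Dw\in L^1$.

For $x_1<0$ we have $w(x)=0$, so the integrand defining $u(x)$ has one sign. Tonelli's theorem gives

$$\int_{\{x_1<0\}}\frac{|u|}{|x_1|^s}\,dx=c\int_{\{y_1>0\}}w(y)\int_{\{x_1<0\}}\frac{dx}{|x_1|^s\,|x-y|^{d+1-s}}\,dy.$$

By translation and scaling, the inner integral is a positive multiple of $1/y_1$. Since $1/(t\log(1/t))$ is not integrable at zero, we conclude that

$$\int_{\mathbb R^d}\frac{|u|}{|x_1|^s}\,dx=+\infty.\tag{11}$$

Suppose that $D^s|u|$ were a finite measure $\mu$, and let $\rho_\epsilon\ge0$ be standard mollifiers. Then $D^s(\rho_\epsilon*|u|)=\rho_\epsilon*\mu$ has $L^1$ norm at most $|\mu|(\mathbb R^d)$. Apply (4) to $\rho_\epsilon*|u|$ with $\theta=e_1$ and $\tau=0$, and let $\epsilon\to0$. Fatou's lemma bounds the integral in (11) by $|\mu|(\mathbb R^d)/C_{1,s}$, a contradiction. $\square$

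## References

[1] G. E. Comi and G. Stefani, Failure of the local chain rule for the fractional variation, *Port. Math.* **80** (2023), 1–25; arXiv:2206.03197.

[2] E. B. Davies, Some norm bounds and quadratic form inequalities for Schrödinger operators II, *J. Operator Theory* **12** (1984), 177–196.

[3] M. Loss and C. Sloane, Hardy inequalities for fractional integrals on general domains, *J. Funct. Anal.* **259** (2010), 1369–1379.

[4] T.-T. Shieh and D. E. Spector, On a new class of fractional partial differential equations, *Adv. Calc. Var.* **8** (2015), 321–336.

[5] T.-T. Shieh and D. E. Spector, On a new class of fractional partial differential equations II, *Adv. Calc. Var.* **11** (2018), 289–307; arXiv:1611.07204.

[6] D. Spector, A noninequality for the fractional gradient, *Port. Math.* **76** (2019), 153–168.

[7] D. Spector, An optimal Sobolev embedding for $L^1$, *J. Funct. Anal.* **279** (2020), 108559.

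[8] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.

Statements from [1] and [5] are quoted and numbered as in the arXiv versions.
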